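\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Global solutions of the $2$-$D$ cubic Dirac equation\\ by a conformal change of unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \ We give a short proof of Q.~Zhang's theorem on global existence and pointwise decay for the massless Dirac equation in $\R^{1+2}$ with nonlinearity $(\psi^*H\psi)\psi$, where $H$ is any matrix and the data are small but need not have compact support. An explicit substitution turns the problem into a semilinear equation with smooth coefficients on $[0,\pi]\times\Sph$, which is solved by Picard iteration. The hypotheses are those of the original theorem, and the decay obtained is better by a factor $\jb{t-|x|}^{-1}$.

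\bigskip

\noindent{\bf Keywords}\ \ cubic Dirac equation $\cdot$ global existence $\cdot$ pointwise decay $\cdot$ conformal method

\bigskip

\noindent{\bf Mathematics Subject Classifications (2020)}\ \ 35Q41 $\cdot$ 35L60 $\cdot$ 35B40

\section{Introduction}\label{s1}

This paper concerns the Cauchy problem
\begin{equation}\label{dirac}
\D\psi:=i\gamma^\mu\partial_\mu\psi=F(\psi):=(\psi^*H\psi)\psi,\qquad \psi(0,x)=\psi_0(x),
\end{equation}
for a spinor $\psi:[0,\infty)\times\R^2\to\C^2$. Here $H$ is any complex $2\times2$ matrix, $*$ is the conjugate transpose, and the $2\times 2$ matrices $\gamma^0,\gamma^1,\gamma^2$ obey
\begin{equation}\label{gamma}
\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=-2g^{\mu\nu}I_2,\qquad
(\gamma^\mu)^*=-g_{\mu\nu}\gamma^\nu,\qquad g=\mathrm{diag}(-1,1,1).
\end{equation}
Throughout, $r=|x|$ and $\jb{w}=(1+|w|^2)^{1/2}$. Constants, including those implicit in $\lesssim$, depend at most on $H$ unless we say otherwise.

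The choice $H=\gamma^0$ is the Soler model. For Lorentz covariant cubic nonlinearities, small data in the critical Sobolev space give global solutions, by Bournaveas and Candy \cite{BC} in the massless case and by Bejenaru and Herr \cite{BH} in the massive case; Candy and Herr \cite{CH} treat both cases together. Pointwise decay for the two-dimensional Soler model with compactly supported data is due to Dong and Li \cite{DL}. Zhang \cite{Z} proved global existence and decay for \eqref{dirac} with arbitrary $H$ and with no condition on the support. Later, Dong, Li and Zhao \cite{DLZ} allowed a class of data that are large in $L^2$, for Hermitian $H$ and with seven derivatives. Our purpose is to give a simpler proof of the main theorem of \cite{Z}.

\vspace{0.5em}

\noindent{\bf Main difficulty and key ideas.} Free solutions decay like $t^{-1/2}$, so $\|\psi(t)\|_{L^\infty}^2$ just fails to be integrable and the plain energy estimate does not close. Both \cite{Z} and \cite{DLZ} overcome this by a bootstrap argument that combines commuting vector fields, Alinhac's ghost weight \cite{Al} and a null decomposition of the spinor. The proof in \cite{Z} also needs an auxiliary wave equation and an $L^1$--$L^\infty$ estimate for it.

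We replace all of these by the substitution
\begin{equation}\label{subst}
\psi=q^{-3/2}\,Y\,u(T,X),\qquad q=r^2+(1-it)^2,\qquad Y=(1-it)\gamma^0+ix_1\gamma^1+ix_2\gamma^2,
\end{equation}
where $(t,x)\mapsto(T,X)\in[0,\pi)\times\Sph$ is the Penrose map. The proof rests on two observations.
\begin{itemize}
\item[$i)$] Since $F(\psi)$ is a scalar multiple of $\psi$, the factor $q^{-3/2}Y$ cancels from the equation. What remains of it is the matrix $Y/q$, which extends smoothly to the whole cylinder. Thus $u$ solves an equation with smooth coefficients for every $H$, even though \eqref{dirac} is in general not Lorentz invariant.
\item[$ii)$] The weighted $L^1$ hypothesis of \cite{Z} places $u(0)$ in the algebra $H^2(\Sph)$.
\end{itemize}
It is then enough to solve for $u$ up to time $\pi$, and the decay of $\psi$ is read off from \eqref{subst}.

The method itself is classical. The compactification is Penrose's \cite{Pe}. Its use to deduce global existence from local existence goes back to Choquet-Bruhat and Christodoulou \cite{CC} and to Christodoulou \cite{Ch}; see also \cite{Ba,GM} for massless Dirac fields in three space dimensions. Formula \eqref{subst} is the Kelvin transform of Clifford analysis (see Ryan \cite{Ry}), centred at a complex point, and the underlying inversion is the Cayley transform of the light cone (see \cite[Chapter X]{FK}). We prove the identity that we need directly, so no spin geometry is required. What we add is the application to \eqref{dirac} through $i)$ and $ii)$.

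We can now state the result.

\begin{thm}\label{thm}
There is $\epsilon_0>0$, depending only on $H$, with the following property. Let $N\ge3$ be an integer, let $0<\epsilon<\epsilon_0$, and suppose that
\begin{equation}\label{small}
\sum_{k\le N}\Big(\|\jb{x}^{k+1}\nabla^k\psi_0\|_{L^1}+\|\jb{x}^{k+1}\nabla^k\psi_0\|_{L^2}\Big)\le\epsilon .
\end{equation}
Then \eqref{dirac} has a unique solution $\psi\in C([0,\infty);H^N(\R^2))\cap C^1([0,\infty);H^{N-1}(\R^2))$, and
\begin{equation}\label{decay}
|\psi(t,x)|\lesssim\epsilon\,\jb{t+r}^{-1/2}\jb{t-r}^{-3/2}.
\end{equation}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{Z}, which assumes \eqref{small} and concludes that $|\psi|\lesssim\epsilon\jb{t+r}^{-1/2}\jb{t-r}^{-1/2}$. The scattering theorem of \cite{Z}, the alternative hypothesis in \cite[Remark 1.1]{Z} and the large data of \cite{DLZ} are not considered here.
\end{rem}

\begin{rem}
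Smallness is used only through the norm
\[
\|\psi_0\|_W:=\sum_{k\le2}\|\jb{x}^{k+2}\nabla^k\psi_0\|_{L^2(\R^2)} .
\]
The proof applies equally when $N\ge2$, $\psi_0\in H^N$ and $\|\psi_0\|_W\le\epsilon$.
\end{rem}

\section{Preliminaries}\label{s2}

\subsection{Notation}

The indices $j,k$ run over $1,2,3$ when they label coordinates. Put
\[
(e_1,e_2,e_3)=(i\gamma^1,i\gamma^2,\gamma^0),\qquad (D_1,D_2,D_3)=(\partial_1,\partial_2,i\partial_t),\qquad y=(x_1,x_2,1-it).
\]
By \eqref{gamma}, the $e_j$ are Hermitian and $e_je_k+e_ke_j=2\delta_{jk}$. Moreover $\D=\sum_je_jD_j$ and $D_jy_k=\delta_{jk}$. The quantities in \eqref{subst} are $q=\sum_jy_j^2$ and $Y=\sum_jy_je_j$, so
\begin{equation}\label{cliff}
Y^2=q,\qquad e_kY+Ye_k=2y_k .
\end{equation}

From $q=(1-i(t+r))(1-i(t-r))$ we get, for $t\ge0$,
\[
q=|q|e^{-iT},\qquad |q|=\jb{t+r}\jb{t-r},\qquad T:=\arctan(t+r)+\arctan(t-r)\in[0,\pi).
\]
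Since $q$ avoids $(-\infty,0]$, the function $T$ and the principal powers of $q$ are smooth in $(t,x)$. Set
\[
X:=|q|^{-1}(2x_1,\,2x_2,\,1+t^2-r^2).
\]
Then $X\in\Sph$, because $|q|^2=4r^2+(1+t^2-r^2)^2$. As $2y_3-q=1+t^2-r^2$, we have
\begin{equation}\label{cayley}
z:=e^{iT}X=\frac{2y}{q}-(0,0,1).
\end{equation}

On $\Sph$, let $\Delta_S$ be the Laplacian and let $(\nabla^S_1,\nabla^S_2,\nabla^S_3)$ be the tangential gradient, so that $\sum_kX_k\nabla^S_k=0$. We use the norm $\|u\|_{H^2(\Sph)}=\|(1-\Delta_S)u\|_{L^2(\Sph)}$. Define
\begin{equation}\label{L}
\nu:=\sum_kX_ke_k,\qquad L:=\nu\sum_ke_k\nabla^S_k=\sum_{j<k}e_je_k\,(X_j\nabla^S_k-X_k\nabla^S_j),
\end{equation}
and note that $\nu^2=1$. Finally, for $u:[0,\pi]\times\Sph\to\C^2$ let
\[
B:=\tfrac12(e^{iT}\nu+e_3),\qquad G(u):=\tfrac12\big((Bu)^*HBu\big)\,\nu u,\qquad (\K u)(t,x):=q^{-3/2}\,Y\,u(T,X).
\]
The matrices $\nu$ and $B$ are smooth on $[0,\pi]\times\Sph$.

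\subsection{Sobolev inequalities}

We quote three standard facts (see \cite[Chapter 13]{Ta}).
\begin{itemize}
\item[(S1)] $\|f\|_{L^2(\R^2)}\lesssim\|\nabla f\|_{L^1(\R^2)}$ for compactly supported $f\in W^{1,1}(\R^2)$.
\item[(S2)] $H^2(\Sph)$ embeds in $C(\Sph)$, and $\|fg\|_{H^2(\Sph)}\lesssim\|f\|_{H^2(\Sph)}\|g\|_{H^2(\Sph)}$.
\item[(S3)] For $N\ge2$, $H^N(\R^2)$ embeds in $L^\infty$, and $\|fg\|_{H^N}\le C_N(\|f\|_{L^\infty}\|g\|_{H^N}+\|f\|_{H^N}\|g\|_{L^\infty})$.
\end{itemize}

At $t=0$ we have $T=0$ and $q=\jb{x}^2$, and $x\mapsto X$ is the inverse stereographic projection. By \eqref{cliff}, the condition $\K u|_{t=0}=\psi_0$ says that $u(0,\cdot)$ equals
\begin{equation}\label{u0}
u_0(X):=\jb{x}\,Y(0,x)\,\psi_0(x).
\end{equation}

\begin{lem}\label{lem:data}
If \eqref{small} holds, then $u_0\in H^2(\Sph)$ and $\|u_0\|_{H^2(\Sph)}\lesssim\|\psi_0\|_W\lesssim\epsilon$.
\end{lem}

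\begin{proof}
Take $\chi\in C_c^\infty(\R^2)$ equal to $1$ near the origin, and let $\chi_R=\chi(\cdot/R)$. Then $|\nabla^l\chi_R|\lesssim\jb{x}^{-l}$ for $l\le2$, uniformly in $R\ge1$. For $k\le2$, apply (S1) to $\chi_R\jb{x}^{k+2}\nabla^k\psi_0$ and let $R\to\infty$. This gives
\[
\|\jb{x}^{k+2}\nabla^k\psi_0\|_{L^2}\lesssim\|\jb{x}^{k+1}\nabla^k\psi_0\|_{L^1}+\|\jb{x}^{k+2}\nabla^{k+1}\psi_0\|_{L^1}\le\epsilon,
\]
which is the second inequality.

The same cutoffs, followed by mollification, approximate $\psi_0$ in the norm $\|\cdot\|_W$ by $C_c^\infty$ functions. So it suffices to prove the first inequality for $\psi_0\in C_c^\infty(\R^2)$, in which case $u_0$ is smooth on $\Sph$. In the coordinates $x$, the area element of $\Sph$ is $4\jb{x}^{-4}dx$ and $\Delta_S=\frac14\jb{x}^4\Delta$. Also $|\nabla^l(\jb{x}Y(0,x))|\lesssim\jb{x}^{2-l}$ for $l\le 2$. Hence, by the Leibniz rule,
\[
\|u_0\|_{H^2(\Sph)}\le2\|\jb{x}^{-2}u_0\|_{L^2(\R^2)}+\tfrac12\|\jb{x}^2\Delta u_0\|_{L^2(\R^2)}\lesssim\|\psi_0\|_W.\qedhere
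\]
\end{proof}

\subsection{Reformulation of \eqref{dirac} on the cylinder}

\begin{lem}\label{lem:K}
Let $u:[0,\pi]\times\Sph\to\C^2$ be continuous. Then
\begin{itemize}
\item[$i)$] $|\K u|\lesssim\jb{t+r}^{-1/2}\jb{t-r}^{-3/2}\sup|u|$;
\item[$ii)$] $F(\K u)=2|q|^{-1}\K\big[\nu G(u)\big]$;
\item[$iii)$] $\D\K u=2|q|^{-1}\K\big[\nu(i\partial_T-L)u\big]$, provided that $u$ is $C^1$.
\end{itemize}
\end{lem}

\begin{proof}
$i)$ This follows from $|Y|\lesssim\jb{t+r}$ and $|q|=\jb{t+r}\jb{t-r}$.

$ii)$ By \eqref{cayley}, $Y/q=B$, that is, $\K u=q^{-1/2}Bu$. Therefore $(\K u)^*H\K u=|q|^{-1}(Bu)^*HBu$. Multiply by $\K u$ and use $\nu^2=1$.

$iii)$ Since $D_jq=2y_j$, the identities \eqref{cliff} and \eqref{cayley} give
\begin{align}
\D(q^{-3/2}Y)&=3q^{-3/2}-3q^{-5/2}Y^2=0,\label{k1}\\
\sum_je_jY\,D_jz_k&=\sum_je_jY\Big(\frac{2\delta_{jk}}{q}-\frac{4y_jy_k}{q^2}\Big)=\frac2q(e_kY-2y_k)=-\frac2q\,Ye_k.\label{k2}
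\end{align}
On the other hand, $D_jz_k=e^{iT}(D_jX_k+iX_kD_jT)$. Using $|X|=1$, $\sum_kX_kD_jX_k=0$ and $\sum_kX_k\nabla^S_k=0$, we can write the chain rule as
\begin{equation}\label{k3}
D_j\big[u(T,X)\big]=(D_jT)\,\partial_Tu+\sum_k(D_jX_k)\nabla^S_ku=e^{-iT}\sum_k(D_jz_k)\,(\nabla^S_k-iX_k\partial_T)u .
\end{equation}
Apply \eqref{k1}, \eqref{k3} and \eqref{k2} in this order:
\[
\D\K u=q^{-3/2}\sum_je_jY\,D_j\big[u(T,X)\big]=-\frac{2}{qe^{iT}}\;q^{-3/2}\,Y\sum_ke_k(\nabla^S_k-iX_k\partial_T)u .
\]
Here $qe^{iT}=|q|$, and the last sum equals $\nu(L-i\partial_T)u$ by \eqref{L}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s3}

\subsection{Existence on the cylinder}

Lemma \ref{lem:K} leads to the problem
\begin{equation}\label{cyl}
(i\partial_T-L)u=G(u)\quad\text{on }[0,\pi]\times\Sph,\qquad u(0)=u_0 .
\end{equation}
For $j<k$, the constant matrix $e_je_k$ is skew-Hermitian, and the rotation field $X_j\nabla^S_k-X_k\nabla^S_j$ is skew-symmetric on $L^2(\Sph)$ and commutes with $\Delta_S$. By \eqref{L}, $L$ therefore acts as a Hermitian operator on each of the finite-dimensional eigenspaces of $\Delta_S$. It follows that $e^{-iTL}$ is a strongly continuous unitary group on $H^2(\Sph)$.

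\begin{prop}\label{prop}
If $\|u_0\|_{H^2(\Sph)}$ is sufficiently small, there is $u\in\mathcal X:=C([0,\pi];H^2(\Sph))$ with $\|u\|_{\mathcal X}\le2\|u_0\|_{H^2(\Sph)}$ and
\begin{equation}\label{duh}
u(T)=e^{-iTL}u_0-i\int_0^Te^{-i(T-s)L}G(u)(s)\,ds .
\end{equation}
\end{prop}

\begin{proof}
The map $G$ is a homogeneous cubic polynomial in $(u,\bar u)$ whose coefficients are smooth on $[0,\pi]\times\Sph$. By (S2), it maps $\mathcal X$ to itself and
\[
\|G(u)-G(v)\|_{\mathcal X}\le C_1\big(\|u\|_{\mathcal X}^2+\|v\|_{\mathcal X}^2\big)\|u-v\|_{\mathcal X}.
\]
Let $\delta=\|u_0\|_{H^2(\Sph)}$ and suppose that $16\pi C_1\delta^2\le1$. On the closed ball of radius $2\delta$ in $\mathcal X$, the right side of \eqref{duh} is $\frac12$-Lipschitz in $u$, and at $u=0$ it has norm $\delta$. So it is a contraction of this ball into itself.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

\noindent{\bf Step 1.} \emph{Existence and decay.} Define $u_0$ by \eqref{u0}. If $\epsilon_0$ is small, Lemma \ref{lem:data} and Proposition \ref{prop} give a solution $u$ of \eqref{duh} with $\|u\|_{\mathcal X}\lesssim\epsilon$. By (S2), $u$ is continuous and $\sup|u|\lesssim\epsilon$. Put $\psi:=\K u$. Then $\psi$ is continuous, $\psi(0)=\psi_0$, and \eqref{decay} holds by Lemma \ref{lem:K}\,$i)$.

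To check the equation, let $P_n$ be the orthogonal projection onto spherical harmonics of degree at most $n$. It commutes with $L$, so \eqref{duh} shows that $P_nu$ is $C^1$ and $(i\partial_T-L)P_nu=P_nG(u)$. Lemma \ref{lem:K}\,$iii)$ gives
\[
\D\K P_nu=2|q|^{-1}\K\big[\nu P_nG(u)\big].
\]
Now $P_n\to I$ uniformly on compact subsets of $H^2(\Sph)$. Hence $P_nu\to u$ and $P_nG(u)\to G(u)$ in $\mathcal X$, and so uniformly on $[0,\pi]\times\Sph$. Letting $n\to\infty$ and using Lemma \ref{lem:K}\,$i)$ and $ii)$, we find that $\D\psi=F(\psi)$ in the sense of distributions.

\vspace{0.5em}

\noindent{\bf Step 2.} \emph{Uniqueness and regularity.} This step is the usual local theory. On bounded time intervals \eqref{decay} dominates $\psi$ by a multiple of $\jb{x}^{-2}$, so $\psi\in C([0,\infty);L^2)$. Any bounded distributional solution of \eqref{dirac} in $C([0,t_1];L^2)$ satisfies
\begin{equation}\label{flat}
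\psi(t)=S(t)\psi_0-i\int_0^tS(t-s)\gamma^0F(\psi(s))\,ds,
\end{equation}
where $S(t)=e^{-t\gamma^0(\gamma^1\partial_1+\gamma^2\partial_2)}$ is unitary on $L^2$ and on $H^N$. Since $|F(\psi)-F(\varphi)|\lesssim(|\psi|^2+|\varphi|^2)|\psi-\varphi|$, Gronwall's inequality in $L^2$ shows that there is only one such solution.

By \eqref{small}, $\psi_0\in H^N$, which is an algebra by (S3). Picard iteration gives a maximal solution of \eqref{flat} in $C([0,t_*);H^N)$, whose $H^N$ norm is unbounded if $t_*<\infty$. By uniqueness it equals $\psi$ on $[0,t_*)$. There \eqref{flat}, (S3) and \eqref{decay} give
\[
\|\psi(t)\|_{H^N}\le\|\psi_0\|_{H^N}+C'_N\,\epsilon^2\int_0^t\|\psi(s)\|_{H^N}\,ds ,
\]
with $C'_N$ depending on $N$ and $H$. Gronwall's inequality now forces $t_*=\infty$. Finally, the equation shows that $\partial_t\psi\in C([0,\infty);H^{N-1})$. \qed

\end{document}
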